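\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{commentary}{Commentary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\dd}{\mathrm{d}}

\title[Harmonic submersions by symmetry]{Harmonic Riemannian submersions\\
  between noncompact symmetric spaces:\\ a proof by symmetry}
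\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Burstall showed that a symmetric space of noncompact type retracts,
  by a harmonic Riemannian submersion, onto the rank-one subspace
  attached to any simple restricted root.  We prove this without
  computing the tension field: it is fixed by an isotropy group that
  fixes no non-zero vector.  The same idea gives a short,
  self-contained proof of Gudmundsson's conjecture on complex-valued
  harmonic morphisms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $M=G/K$ be a Riemannian symmetric space of noncompact type.  Each
simple restricted root $\beta$ determines a semisimple subgroup
$G^\beta\leq G$, whose orbit $M_\beta$ through the base-point is a
totally geodesic symmetric subspace of rank one.  This note gives a
simpler proof of the main result of Burstall \cite{Bur}:

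\begin{theorem*}[\S\ref{sec:submersions}]
  For every simple restricted root $\beta$, there is a retraction
  $\pi\colon M\to M_\beta$ which is a harmonic Riemannian submersion.
\end{theorem*}

Burstall works in the solvable Iwasawa group $NA$.  He uses the Koszul
formula to express the tension field of $\pi$ as a trace, writes the
trace as a sum over roots, and shows with a Weyl group reflection that
the sum is zero.  The only other proof we know rests on Tamaru's
calculation \cite{Tam} of the mean curvature of a fibre.

We observe that none of this calculation is needed.  The map $\pi$
commutes with the whole of $G^\beta$, and not just with the part that
lies in $NA$.  Its tension field at the base-point is therefore fixed
by the isotropy group of $M_\beta$, and so vanishes.  This kind of
reasoning is familiar from the study of minimal orbits \cite{HL}, but
we have not found it applied to $\pi$ or its fibres.

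Burstall used his theorem, together with results of Araki \cite{Ara}
and Gudmundsson--Svensson \cite{GSv}, to settle a conjecture of
Gudmundsson.  A second use of symmetry lets us dispense with both of
those results:

\begin{theorem*}[\S\ref{sec:morphisms}]
  Every Riemannian symmetric space of noncompact type admits a
  non-constant, globally defined harmonic morphism to $\C$.
\end{theorem*}

The two remaining existence theorems of \cite{Bur}, on eigenfunctions
and on proper $r$-harmonic functions, take a few lines each
(\S\S\ref{sec:eigen}--\ref{sec:rharmonic}).  From the theory of
symmetric spaces we assume only the textbook facts needed to define
$M_\beta$ and $\pi$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Structure theory}

Our reference is \cite[Chapter~VI]{Hel}.  Let $G$ be the identity
component of the isometry group of $M$, let $K$ be the stabiliser of a
point $o$, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition, with
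involution $\theta$.  The metric on $T_oM\cong\fp$ is the restriction
of an invariant symmetric bilinear form $B$ on $\fg$.

Choose a maximal abelian subspace $\fa\leq\fp$ and a system $\Sigma^+$
of positive restricted roots.  Write $\fg_\alpha$ for the root spaces
and $\fn=\bigoplus_{\alpha\in\Sigma^+}\fg_\alpha$.  By the Iwasawa
decomposition, the analytic subgroup $S=NA$ with Lie algebra
\begin{equation}
  \label{eq:s}
  \fs=\fa\oplus\bigoplus_{\alpha\in\Sigma^+}\fg_\alpha
\end{equation}
is simply connected and $s\mapsto so$ is a diffeomorphism $S\to M$.
We give $S$ the pulled-back metric, which is left-invariant.  The sum
\eqref{eq:s} is orthogonal for this metric, because
$\theta\fg_\alpha=\fg_{-\alpha}$ and $B(\fg_\lambda,\fg_\mu)=0$ when
$\lambda+\mu\neq0$.

\subsection{Simple restricted roots}

Fix a simple root $\beta$ and let $H_\beta\in\fa$ be its metric dual.
The only positive roots proportional to $\beta$ are $\beta$ and perhaps
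$2\beta$.  Thus $\fs$ is the orthogonal direct sum of
\begin{equation*}
  \fs^\beta=\R H_\beta\oplus\fg_\beta\oplus\fg_{2\beta}
  \qquad\text{and}\qquad
  \fq=\ker\beta\oplus
  \bigoplus_{\alpha\in\Sigma^+\setminus\{\beta,2\beta\}}\fg_\alpha.
\end{equation*}
Let $\fg^\beta$ be the subalgebra generated by $\fg_\beta$ and
$\fg_{-\beta}$.

\begin{lem}
  \label{lem:normal}
  $\fq$ is a subalgebra and $[\fg^\beta,\fq]\subset\fq$.
\end{lem}
\begin{proof}
  Take $Z\in\ker\beta$ on which every other simple root has value $1$.
  Then $\fq=\ker\beta\oplus\fu$, where $\fu$ is the sum of the
  eigenspaces of $\ad Z$ with positive eigenvalue, so $\fq$ is a
  subalgebra.  Like its generators, $\fg^\beta$ commutes with
  $\ker\beta$.  In particular it commutes with $Z$, and so preserves
  $\fu$.
\end{proof}

\subsection{Rank-one symmetric subspaces}

The subspace $M_\beta$ is supplied by the classical rank-one reduction:

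\begin{prop}[{\cite[Chapter~IX, \S2]{Hel}}]
  \label{prop:rankone}
  The algebra $\fg^\beta$ is semisimple, with Cartan decomposition
  $\fk^\beta\oplus\fp^\beta=(\fg^\beta\cap\fk)\oplus(\fg^\beta\cap\fp)$
  and Iwasawa decomposition $\fs^\beta\oplus\fk^\beta$.  The
  corresponding analytic subgroups of $G$ satisfy
  $G^\beta=S^\beta K^\beta$ and $K^\beta=G^\beta\cap K$.  Hence
  $M_\beta:=G^\beta o=S^\beta o$ is a totally geodesic submanifold of
  $M$ and a rank-one symmetric space of noncompact type.
\end{prop}

As on any symmetric space of noncompact type,
\begin{equation}
  \label{eq:nofix}
  \text{$K^\beta$ fixes no non-zero vector of $T_oM_\beta\cong\fp^\beta$.}
\end{equation}
Indeed, a fixed vector is orthogonal to $[\fk^\beta,\fp^\beta]$, and
this is all of $\fp^\beta$ since $[\fg^\beta,\fg^\beta]=\fg^\beta$.

\section{Harmonic Riemannian submersions}
\label{sec:submersions}

A map $\varphi$ of Riemannian manifolds is \emph{harmonic} if its
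tension field $\tau_\varphi=\trace\nabla\dd\varphi$ vanishes.  This
field depends only on the metric of the domain and the Levi-Civita
connection of the target.  So, for an isometry $\gamma$ of the domain
and a homothety $\gamma'$ of the target,
\begin{equation}
  \label{eq:natural}
  \varphi\circ\gamma=\gamma'\circ\varphi
  \quad\Longrightarrow\quad
  \tau_\varphi(\gamma x)=\dd\gamma'(\tau_\varphi(x)).
\end{equation}

Let $Q\leq S$ be the analytic subgroup with Lie algebra $\fq$.  By
Lemma~\ref{lem:normal}, $G^\beta$ normalises $Q$ and
$\fs=\fq\rtimes\fs^\beta$.  As $S$ is simply connected,
$S=Q\rtimes S^\beta$.  Thus $(q,x)\mapsto qx$ is a diffeomorphism
$Q\times M_\beta\to M$, and we define a retraction
$\pi\colon M\to M_\beta$ by
\begin{equation*}
  \pi(qx)=x.
\end{equation*}
Viewed as a map $S\to S^\beta$, this is the homomorphism with kernel
$Q$ that appears in \cite{Bur}.  Its derivative at $o$ is the
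orthogonal projection $\fs\to\fs^\beta$.

Now let $g\in G^\beta$.  Since $g(qx)=(gqg^{-1})(gx)$, the map $\pi$
commutes with $g$.  It is also $Q$-invariant, so
\begin{equation}
  \label{eq:equivariant}
  \pi\circ(qg)=g\circ\pi\qquad\text{for all $q\in Q$, $g\in G^\beta$.}
\end{equation}
The isometries $qg$ carry $o$ to every point of $M$.  It therefore
suffices to check at $o$ that $\pi$ is a Riemannian submersion and that
$\tau_\pi$ vanishes.  The first holds because $\dd\pi_o$ is an
orthogonal projection.  For the second, take $q=1$ and $g\in K^\beta$
in \eqref{eq:equivariant}.  Then \eqref{eq:natural} says that
$\tau_\pi(o)\in T_oM_\beta$ is fixed by $K^\beta$, so it is zero by
\eqref{eq:nofix}.  We have proved:

\begin{thm}
  \label{thm:main}
  The retraction $\pi\colon M\to M_\beta$ is a harmonic Riemannian
  submersion.
\end{thm}

\begin{rems}\leavevmode
  \begin{enumerate}
  \item The fibres of $\pi$ are the $Q$-orbits, and these were studied
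    before \cite{Bur}.  Berndt--D\'iaz-Ramos--Tamaru
    \cite[Proposition~4.2]{BDT} showed that the action of $Q$ is polar
    with section $M_\beta$, Tamaru \cite[Theorem~6.2]{Tam} that $Qo$ is
    minimal, and Kubo--Tamaru \cite[Theorem~5.1]{KT} that all the
    orbits are congruent.  Dom\'inguez-V\'azquez
    \cite[Theorem~3.1]{DV} collects these facts, which together also
    imply Theorem~\ref{thm:main}.
  \item Lemma~\ref{lem:normal} is a standard fact about parabolic
    subalgebras, and in the works just cited the normaliser of $Q$
    serves to move one orbit to another.  What we add is the use of
    $K^\beta$, which preserves the orbit $Qo$, to force minimality.
  \item The argument does not use that $M_\beta$ has rank one.  It
    applies equally to the boundary component attached to any set of
    simple roots, which is the setting of \cite{BDT,DV,KT,Tam}.
  \end{enumerate}
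\end{rems}

\section{Applications}
\label{sec:applications}

Call a submersion $\varphi$ \emph{horizontally conformal} if, at each
point, the restriction of $\dd\varphi$ to $(\ker\dd\varphi)^\perp$
multiplies all lengths by the same factor $\lambda$.  If $\varphi$ is
also harmonic, the chain rule gives
\begin{equation*}
  \Delta(f\circ\varphi)
  =\dd f(\tau_\varphi)+\trace\nabla\dd f(\dd\varphi,\dd\varphi)
  =\lambda^2(\Delta f)\circ\varphi.
\end{equation*}
Thus $\varphi$ is a \emph{harmonic morphism}: local harmonic functions
pull back to harmonic functions.  This is the easy half of the
Fuglede--Ishihara theorem \cite[Chapter~4]{BW}.  For $\pi$ we have
$\lambda=1$, so $\pi$ intertwines the Laplacians of $M_\beta$ and $M$
(compare \cite{Wat}).

\subsection{Harmonic morphisms}
\label{sec:morphisms}

We first treat the rank-one space.

\begin{prop}
  \label{prop:morphism}
  There is a non-constant harmonic morphism
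  $\varphi\colon M_\beta\to\C$.
\end{prop}
\begin{proof}
  Suppose that $\fg_\beta=\R X$ is one-dimensional.  Since
  $[X,\theta X]\in\fg_0\cap\fp=\fa$, the vectors $X$, $\theta X$ and
  $[X,\theta X]$ span $\fg^\beta$.  Hence $\fg_{2\beta}=0$ and $M_\beta$
  is a hyperbolic plane.  Harmonicity of functions on a surface is
  conformally invariant, so any conformal diffeomorphism onto the upper
  half-plane will serve as $\varphi$.

  Otherwise, let $P$ be the orthogonal projection of $\fg_\beta$ onto a
  $2$-plane, which we identify isometrically with $\C$.  On
  $S^\beta\cong M_\beta$ define
  \begin{equation*}
    \varphi(s)=P(X),\qquad
    s=\exp(X+Y)\exp H,\quad
    X\in\fg_\beta,\ Y\in\fg_{2\beta},\ H\in\R H_\beta.
  \end{equation*}
  All brackets in $\fg_\beta\oplus\fg_{2\beta}$ lie in $\fg_{2\beta}$,
  so
  \begin{equation*}
    \varphi(ss')=\varphi(s)+e^{\beta(H)}\varphi(s')
    \qquad\text{for all $s'\in S^\beta$.}
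  \end{equation*}
  That is, $\varphi$ intertwines left translations with homotheties of
  $\C$.  As in \S\ref{sec:submersions}, it suffices to check horizontal
  conformality and harmonicity at the identity $1$.  There,
  $\dd\varphi$ is an orthogonal projection.  Moreover, the linear map
  equal to $-1$ on $\fg_\beta$ and to $+1$ on
  $\R H_\beta\oplus\fg_{2\beta}$ is an orthogonal automorphism of
  $\fs^\beta$.  It integrates to an isometric automorphism $\sigma$ of
  $S^\beta$ with $\varphi\circ\sigma=-\varphi$.  Now
  \eqref{eq:natural} gives $\tau_\varphi(1)=-\tau_\varphi(1)$, so
  $\tau_\varphi(1)=0$.
\end{proof}

Since $\pi$ is a surjective harmonic morphism, $\varphi\circ\pi$ proves
Gudmundsson's conjecture:

\begin{thm}
  \label{thm:morphism}
  Every Riemannian symmetric space of noncompact type admits a
  non-constant harmonic morphism to $\C$.
\end{thm}

\begin{commentary}
  The maps themselves are known.  They are due to Burstall
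  \cite[\S4.1]{Bur} when $\dim\fg_\beta=1$ and to Gudmundsson--Svensson
  \cite[Example~12.2]{GSv} when $\dim\fg_\beta\geq2$.  Our contribution
  is to see that both are harmonic for the same reason,
  namely~\eqref{eq:natural}.
\end{commentary}

\subsection{Eigenfunctions}
\label{sec:eigen}

The last two applications do not need $\pi$.  Define $t\colon M\to\R$
by $t(nao)=\beta(\log a)$, for $n\in N$ and $a\in A$.  Each element of
the transitive group $S$ changes $t$ by an additive constant, so
$b=|\dd t|^2>0$ and $c=\Delta t$ are constant.  Therefore
\begin{equation}
  \label{eq:ode}
  \Delta F(t)=bF''(t)+cF'(t)
\end{equation}
for every smooth $F\colon\R\to\C$.  In particular, the classical plane
waves $e^{zt}$, $z\in\C\setminus\{0\}$, are eigenvectors of $\Delta$.
The square of a plane wave is another, so we obtain:

\begin{thm}
  On every Riemannian symmetric space of noncompact type there is a
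  non-constant complex-valued function $f$ such that $f$ and $f^2$ are
  eigenvectors of the Laplacian.
\end{thm}

The corresponding theorem in \cite[\S4.2]{Bur} excludes products of
Cayley hyperbolic planes, although a remark there announces that the
exclusion can be removed.

\subsection{Proper \texorpdfstring{$r$}{r}-harmonic functions}
\label{sec:rharmonic}

A function $f$ is \emph{proper $r$-harmonic} if $\Delta^rf=0$ and
$\Delta^{r-1}f\neq0$.  Following Gudmundsson--Sobak \cite{GSo}, we use
powers of the logarithm $t$ of the eigenfunction $e^t$.  Set $k=1$ if
$c\neq0$ and $k=2$ if $c=0$.  By \eqref{eq:ode}, $\Delta$ takes a
polynomial in $t$ of degree $m\geq k$ to one of degree exactly $m-k$.
Thus $\Delta^{r-1}t^{k(r-1)}$ is a non-zero constant, and we recover
the result of \cite[\S4.3]{Bur}:

\begin{thm}
  Every Riemannian symmetric space of noncompact type carries a proper
  $r$-harmonic function for each integer $r\geq1$.
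\end{thm}

\end{document}
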